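\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm0}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Submanifolds of Minimal Order and Varieties of Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of an $n$-dimensional submanifold of the real projective space $\PP^{n+k}$ is the largest number of points in which a $k$-plane meets it transversally. It is at least $k+1$ if the submanifold is connected and lies in no hyperplane. The case of equality is classical for curves and for hypersurfaces. We settle it in all the remaining dimensions and codimensions: for $n,k\ge2$, a closed connected $C^2$ submanifold of order $k+1$ lying in no hyperplane is a rational normal scroll or the Veronese surface. Thus the theorem of del Pezzo and Bertini holds with no assumption of algebraicity. A local version is also proved. In Euclidean space the order must be larger: a closed connected analytic submanifold of dimension $n\ge2$ spanning $\R^{n+k}$ has order at least $2\lceil 2k/3\rceil$, and for surfaces this value is attained for every $k$.

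\medskip\noindent
\emph{Key words:} geometric order; g\'eom\'etrie finie; variety of minimal degree; inner projection; fundamental forms; rigidity

\noindent
\emph{2020 Mathematics Subject Classification:} 53C75; 53A20; 14N05; 14P05
\end{abstract}

\section{Introduction}

The degree of an algebraic variety can be read from its equations, or it can be found by intersecting the variety with linear subspaces and counting points. The second description needs no equations. Applied to a real submanifold, it gives a projective invariant called the order. The geometry of orders, or \emph{g\'eom\'etrie finie}, asks how much of algebraic geometry survives when degree is replaced by order, and in particular when a bound on the order forces a figure to be algebraic.

Let $M$ be an $n$-dimensional submanifold of the real projective space $\PP^{n+k}$. By its \emph{order} we mean the largest number of points at which a $k$-plane meets $M$ transversally. If $M$ is connected and \emph{full}, that is, contained in no hyperplane, its order is at least $k+1$. The first extremal problem of the theory is therefore to find the submanifolds of order exactly $k+1$. Its algebraic counterpart, the classification of the varieties of minimal degree, was solved by del Pezzo and Bertini.

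Two cases of the problem are classical. For $n=1$ one obtains the convex curves. For $k=1$ one obtains the convex hypersurfaces and the quadrics. In both cases there are solutions depending on arbitrary functions. To our knowledge the problem has remained open for $n\ge2$, $k\ge2$. Our aim is to solve it in this whole range, where it turns out that every closed solution is algebraic.

We now describe the results, section by section.

In Section~\ref{s2} we study the behaviour of the order under projection from points of the submanifold. A differentiable submanifold may be pieced together from parts spanning different subspaces, so the usual general position arguments do not apply to it. We replace them by an inequality comparing the order of $M$ with that of its part lying in a given subspace.

In Section~\ref{s3} we treat two special classes under the sole assumption of class $C^2$: the hypersurfaces of order two with an indefinite second fundamental form, and the closed submanifolds whose Gauss map has rank at most one.

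In Section~\ref{s4} we prove our main result.

\begin{thm0}
Let $n\ge2$ and $k\ge2$. A full $C^2$ immersion of a closed connected $n$-manifold into $\PP^{n+k}$ has order $k+1$ if and only if it is an embedding onto a smooth rational normal scroll or onto the Veronese surface in $\PP^5$, up to a projective transformation.
\end{thm0}

The reason for algebraicity is local. Without compactness, a single point at which the Gauss map has rank at least two forces all of $M$ into a variety of degree $k+1$ (Theorem~\ref{local}). The bound on the order cannot be relaxed: for every $k\ge2$ there are closed analytic surfaces of order $k+2$ that are not algebraic. Since scrolls contain whole projective lines, we also obtain:

\begin{cor}
For $n,k\ge2$, the only closed connected full $C^2$ submanifolds of $\R^{n+k}$ of order $k+1$ are the projective images of the Veronese surface.
\end{cor}

This raises the question of the least possible order in Euclidean space, which we take up in Section~\ref{s5}. We degenerate the submanifold to the polynomial model defined by its fundamental forms, then to a monomial surface, and count real solutions there.

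\begin{thm0}
Let $M$ be a closed $C^\infty$ submanifold of dimension $n\ge2$ in $\R^{n+k}$, no open part of which lies in a hyperplane. Then its order is at least $2\lceil 2k/3\rceil$. For $n=2$ and every $k\ge1$ this value is attained.
\end{thm0}

The hypothesis on open parts holds for every connected full analytic submanifold. We do not know whether fullness alone suffices in the $C^\infty$ case, and we do not determine the least order in Euclidean space for $n\ge3$.

The geometry of orders goes back to Juel; an account is given by Haupt--K\"unneth \cite{HK}. For curves of minimal order see also Derry \cite{De}. Thom \cite{Th} considered arbitrary dimension and codimension and stated that a generic closed submanifold has finite order; a complete proof is due to Chaperon--Meyer \cite{CM}. Thom also found an algebraicity theorem for real submanifolds of complex projective space, on which see Pohl \cite{Po}. Thom's $k$-degree counts all intersection points, so it is at least our order and our lower bounds apply to it. The characterizations of Veronese manifolds by tightness, due to Kuiper \cite{Ku} and Little--Pohl \cite{LP}, are similar in spirit, but their hypothesis concerns critical points of height functions.

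The work closest to ours is that of Marchaud \cite{Ma} and Bisztriczky \cite{Bi}, who showed in a synthetic setting that nondegenerate surfaces and hypersurfaces of order two containing lines are quadrics. Proposition~\ref{quadric} is a local form of their result. Projection from points of the variety is the classical tool for varieties of minimal degree \cite{EH}. The counting of real solutions in Section~\ref{s5} uses Viro's method in the form given by Sturmfels \cite{St}.

\section{Orders and inner projections}\label{s2}

\subsection{The order of a submanifold}

Projective spaces are real unless stated otherwise. A $j$-plane is a projective subspace of dimension $j$, and $\langle\,\cdot\,\rangle$ denotes the span. By a \emph{submanifold} we mean a $C^2$ immersion $f\colon M\to\PP^{n+k}$ of an $n$-manifold without boundary, possibly disconnected. It is \emph{closed} if $M$ is compact. We often write $p$ for $f(p)$, but points are always counted in $M$. The tangent $n$-plane at $p$ is denoted by $T_p$.

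\begin{df}
A $k$-plane $P$ meets $M$ \emph{transversally} at $p$ if $P\cap T_p=\{p\}$. The \emph{order} $\ord M$ is the supremum over $P$ of the number of such points. We call $M$ \emph{full} if it lies in no hyperplane, and \emph{locally full} if every nonempty open subset is full.
\end{df}

Transversal intersections persist when $P$ is moved slightly. By Sard's theorem almost every $P$ has only transversal intersections. So $\ord M$ is also the least bound for the number of intersection points that is valid for almost all $P$.

If $M$ lies in a subspace $O$, its order is the same in $O$ and in $\PP^{n+k}$, as one sees by replacing $P$ with $P\cap O$. Every nonempty open subset of $M$ contains one which is locally full in its own span: take one whose span has least dimension.

For a hyperplane $H\supset T_p$, let $\II_{p,H}$ be the Hessian at $p$ of a local affine equation of $H$ restricted to $M$. It is defined up to a factor. These \emph{second fundamental forms} make up a linear system, whose common kernel is the kernel of the differential of the Gauss map $\gamma\colon p\mapsto T_p$. We call the rank of $d\gamma_p$ the \emph{rank of $p$}. A linear system of quadratic forms of rank at most one consists of multiples of a single square. Hence $p$ has rank at least two if and only if some $\II_{p,H}$ has. This is an open condition on $p$.

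\subsection{Admissible systems of points}

\begin{df}
A system of points $q_1,\dots,q_j\in M$ is \emph{admissible} if, for each $i$, the space $T_{q_i}$ and the other $j-1$ points span an $(n+j-1)$-plane.
\end{df}

Equivalently, the points are independent and their span $\Lambda$ meets each $T_{q_i}$ only at $q_i$. A subsystem of an admissible system is admissible. Put
\[
M^\Lambda=\{p\in M : T_p\cap\Lambda=\varnothing\}.
\]
For $j\le k$, the projection $\pi$ from $\Lambda$ makes $M^\Lambda$ a submanifold of $\PP^{n+k-j}$, which we call an \emph{inner projection} of $M$. Its second fundamental forms are the $\II_{p,H}$ with $H\supset\Lambda$. It is locally full if $M$ is.

\begin{lem}\label{proj}
The inner projection from an admissible system of $j$ points has order at most $\ord M-j$.
\end{lem}

\begin{proof}
Let a $(k-j)$-plane $\bar P$ meet the projection transversally at $m$ points. Each $\pi(T_{q_i})$ is an $(n-1)$-plane, so after a small motion $\bar P$ misses all of them. The $k$-plane through $\Lambda$ corresponding to $\bar P$ then meets $M$ transversally at $m$ points of $M^\Lambda$ and at $q_1,\dots,q_j$.
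\end{proof}

\begin{lem}\label{dense}
Let $M$ be locally full. For $j\le k+1$ the admissible systems are open and dense in the product $M^j$. For $j\le k$, so are the systems spanning an $(n+j)$-plane together with a given $n$-plane. In particular $\ord M\ge k+1$.
\end{lem}

\begin{proof}
Openness is clear. Given an $n$-plane, we can choose up to $k$ points one after another in prescribed open sets, each outside the span of the plane and the earlier points. This proves the second assertion. Applied to $T_{q_i}$, it shows that each of the $j$ conditions for admissibility is dense. Finally, $k+1$ admissible points span a $k$-plane transversal to $M$ at all of them.
\end{proof}

\subsection{Parts lying in a subspace}

For a subspace $O$, let $M_O$ denote the interior of $f^{-1}(O)$.

\begin{lem}\label{boundary}
Let $b$ be a boundary point of $M_O$ in $M$. Let $O'$ be the smallest subspace containing $O$ and a neighbourhood of $b$, and put $c=\dim O'-\dim O$. Then $T_b\subset O$, $c\ge1$, and $M_{O'}$ contains an admissible system of $c$ points whose span is disjoint from $O$.
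\end{lem}

\begin{proof}
We have $T_b\subset O$ by continuity, and $c\ge1$ because $b\notin M_O$. Suppose that $q_1,\dots,q_j$ have been found, with $0\le j<c$, and let $\Lambda$ be their span. As $\Lambda\cap T_b=\varnothing$, the set $M_{O'}\cap M^\Lambda$ is a neighbourhood of $b$. By the choice of $O'$, the part of it outside $\langle O,\Lambda\rangle$ is a nonempty open set. The projection $\pi$ from $\Lambda$ immerses this set, so it does not map it into the union of the $(n-1)$-planes $\pi(T_{q_i})$. Choose $q_{j+1}$ in this set and outside all the spaces $\langle\Lambda,T_{q_i}\rangle$. The enlarged system has the required properties.
\end{proof}

\begin{prop}\label{mono}
Let $M$ be connected and full. If $M_O\ne\varnothing$, then
\[
\ord M\ge\ord M_O+\codim O .
\]
In particular $\ord M\ge k+1$.
\end{prop}

\begin{proof}
If $O$ is a proper subspace, then $M_O\ne M$, so $M_O$ has a boundary point. Project $M_{O'}$ inside $O'$ from the system given by Lemma~\ref{boundary}. The projection is an isomorphism on $O$, so Lemma~\ref{proj} gives $\ord M_{O'}\ge\ord M_O+c$. The inequality follows by induction on $\codim O$. For the last assertion, let $O$ be the span of an open set which is locally full in its span, and use Lemma~\ref{dense}.
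\end{proof}

\section{Quadrics and developable submanifolds}\label{s3}

From now on $n\ge2$.

\subsection{Hypersurfaces of order two}

\begin{prop}\label{quadric}
Let $M$ be a connected hypersurface of $\PP^{n+1}$ of order at most two, whose second fundamental form is indefinite at some point. Then $M$ lies in the smooth part of a quadric of rank at least four.
\end{prop}

\begin{proof}
Near the given point write $M$ as a graph $z=F(x)$, where $F(x)=\varphi(x)+o(|x|^2)$ and the quadratic form $\varphi$ restricts to $x_1x_2$ on the $(x_1,x_2)$-plane $E$. Replacing $F$ by $\varepsilon^{-2}F(\varepsilon x)$, we may assume that $F$ is as close to $\varphi$ as we please in the $C^2$ norm on the ball of radius $2$.

\emph{Step 1. On each segment $F$ is convex or concave.} Otherwise the restriction $g$ of $F$ has a derivative which is not monotone. Changing the sign of $g$ if necessary, we find $a<c<b$ such that $g'(c)$ is the maximum of $g'$ on $[a,b]$ and exceeds $g'(a)$ and $g'(b)$. For $\mu$ slightly less than $g'(c)$, the function $h(t)=g(t)-\mu t$ satisfies
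\[
h(a)>h(c)>h(b),\qquad h'(c)>0 .
\]
A regular value of $h$ close to $h(c)$ is taken at least three times. This gives a line with three transversal intersections.

\emph{Step 2. Sections by $3$-planes.} Let $E'$ be an affine $2$-plane close to $E$, with coordinates $x_1,x_2$. Through a point of its unit disc consider the chords of slope $s$, where $|s|\le1/10$. The values of $s$ for which $F$ is convex on the chord form a closed set, and so do those for which it is concave. These sets contain $1/10$ and $-1/10$ respectively, and cover the interval. Hence $F$ is affine on one of the chords, which we call horizontal. Its direction is the only null direction of the Hessian in this range, so distinct horizontal chords are disjoint. Exchanging $x_1$ and $x_2$, we get a vertical chord through each point.

Let $D\subset E'$ be the disc of radius $1/4$, and take three horizontal chords meeting $D$. The three lines above them lie on a quadric surface $Q_{E'}$, since they impose at most nine conditions. A vertical chord meeting $D$ crosses the three chords at distinct points, so the line above it lies on $Q_{E'}$ too. Thus $Q_{E'}$ contains the graph over $D$. It is smooth, since this graph has nondegenerate second fundamental form.

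\emph{Step 3. A single quadric.} If $E'$ passes through $0$, the equation of $Q_{E'}$ gives
\begin{equation}\label{eqQ}
F=\varphi+F\ell_{E'}+c_{E'}F^2\qquad\text{on } D,
\end{equation}
where $\ell_{E'}$ is a linear form on $E'$ and $c_{E'}$ is a constant. If $u\in E'$ and $\varphi(u)\ne0$, the functions $tF(tu)$ and $F(tu)^2$ are linearly independent. So $\ell_{E'}(u)$ and $c_{E'}$ depend only on $u$; we write $\ell(u)$ and $c(u)$.

Choose a basis $u_0,v_0$ of $E$ such that $u_0$, $v_0$, $u_0+v_0$ lie in $D$ and neither $\varphi$ nor $F$ vanishes at them. For all $u,v\in\R^n$ near $u_0,v_0$, the plane spanned by $u$ and $v$ gives
\[
c(u)=c(v),\qquad \ell(u+v)=\ell(u)+\ell(v).
\]
Hence $c$ is constant, and $\ell$ is continuous by \eqref{eqQ}. Moreover $\ell(u+h)-\ell(u)=\ell(v+h)-\ell(v)$ for small $h$, so $\ell$ is affine near $u_0$. Being homogeneous, it is linear there. The graph over a neighbourhood of $u_0$ therefore lies on the quadric
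\[
Q\colon\quad z=\varphi(x)+z\ell(x)+cz^2 ,
\]
which has rank at least four. For $x$ near $0$, the irreducible surface $Q_{x+E}$ has an open part in $Q$, so it lies in $Q$. Thus $Q$ contains a neighbourhood of the given point.

\emph{Step 4. Continuation.} Let $b$ be a point in the closure of the interior of $f^{-1}(Q)$, and let $G$ be an affine equation of $Q$ near $f(b)$. Then $G\circ f$ vanishes at $b$ together with its first and second derivatives. If $dG$ vanished at $f(b)$, it would follow that $Q$ contains the hyperplane $T_b$, which is impossible. So $f(b)$ is a smooth point of $Q$, and $M$ has there the same second fundamental form as $Q$. This form is indefinite, because all smooth real points of a quadric are projectively equivalent by Witt's theorem. By Steps 1--3 a neighbourhood of $b$ lies on a quadric. That quadric shares an open part with $Q$, and so equals $Q$. As $M$ is connected, the proof is complete.
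\end{proof}

\subsection{Gauss maps of rank at most one}

The next statement is well known for smooth submanifolds (see Ferus \cite{Fe}). We give a proof in class $C^2$, along the lines of Hartman--Nirenberg \cite{HN}.

\begin{prop}\label{devel}
A closed connected submanifold all of whose points have rank at most one lies in an $n$-plane.
\end{prop}

\begin{proof}
We must show that the open set $M_1$ of points of rank one is empty. Suppose that $p\in M_1$. Near $p$ we have $\gamma=\Gamma\circ t$, where $t$ is a $C^1$ submersion with $t(p)=0$ and $\Gamma$ is a regular $C^1$ curve. Write $M$ as a graph $y=F(x)$, and $\Gamma(t)$ as $y=A(t)x+B(t)$. Differentiating $F(x)=A(t)x+B(t)$ and using $DF=A(t)$, we get $A'(t)x+B'(t)=0$. Hence each level set of $t$ is an open part of an $(n-1)$-plane $R_t$. These level sets define a foliation of $M_1$.

Choose $n$ curves of class $C^1$ on $M$, parametrized by $t$, whose points span $R_t$, and represent them by vectors $e_1(t),\dots,e_n(t)$. Put $\Phi(t,w)=[\sum w_ie_i(t)]$ for $w\in\PP^{n-1}$. Then $\xi=\partial_t\Phi|_{t=0}$ is a continuous vector field along all of $R_0$, tangent to $\Gamma(0)$. Since $R_0$ is a hyperplane of $\Gamma(0)$, the tangency of $\xi$ to $R_0$ is one linear condition on $w$. As $n\ge2$, it holds at some point $w^*$ of $R_0$.

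Let $\mathcal L$ be the leaf through $p$. When continued along a path in $\mathcal L$, the neighbouring leaves stay in the planes $R_t$ and keep the tangent spaces $\Gamma(t)$. So through each point of $\mathcal L$ there is a $C^1$ curve $x(t)$ with $f(x(t))\in R_t$ and $\gamma(x(t))=\Gamma(t)$. Its velocity is $\xi$ modulo the tangent space of the leaf. Therefore
\begin{equation}\label{eqxi}
d\gamma(\xi)=\Gamma'(0)\ne0
\end{equation}
along $\mathcal L$, and by continuity along its closure. This closure is thus a compact subset of $M_1$, and so $\mathcal L$ is complete in the metric induced from the standard metric of $\PP^{n+k}$. The local isometry $f\colon\mathcal L\to R_0$ is then surjective. At a point over $w^*$ the vector $\xi$ is tangent to the leaf, which contradicts \eqref{eqxi}.
\end{proof}

\section{Classification of the submanifolds of minimal order}\label{s4}

\subsection{Projections to hypersurfaces}

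An admissible system $(p,q_1,\dots,q_{k-1})$ determines a hyperplane $H=\langle T_p,q_1,\dots,q_{k-1}\rangle$. The inner projection from $q_1,\dots,q_{k-1}$ is a hypersurface, whose second fundamental form at $p$ is $\II_{p,H}$. We call the system \emph{good} if this form has rank at least two.

\begin{lem}\label{good}
Let $U$ be a locally full submanifold of codimension $k\ge1$, all of whose points have rank at least two. Then the good systems are open and dense in $U^k$.
\end{lem}

\begin{proof}
Only density for $k\ge2$ needs proof. Fix all the points except $q_i$. The inclusion $T_{q_i}\subset H$ says that the projection to $\PP^1$ from the span of $T_p$ and the $q_j$, $j\ne i$, has zero differential at $q_i$. This cannot happen on an open set, since $U$ is locally full. So the admissible systems with $T_{q_i}\not\subset H$ for all $i$ are dense.

For such a system, every hyperplane $H'\supset T_p$ close to $H$ meets $U$ near each $q_i$, and hence belongs to a nearby system. It remains to note that $\II_{p,H'}$ has rank at least two for a dense set of $H'$.
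\end{proof}

\begin{lem}\label{indef}
Let $U$ be locally full, of codimension $k\ge2$ and order $k+1$. Then $\II_{p,H}$ is indefinite for every good system.
\end{lem}

\begin{proof}
Otherwise $\II_{p,H}$ is definite on some $2$-plane. Projecting from $q_1,\dots,q_{k-2}$, we obtain a locally full submanifold of codimension two and order at most three. Write it near $p$ as the graph of $(F_1,F_2)$, where the Hessian $F_1''$ is positive definite on the $(x_1,x_2)$-plane $E$.

Let $x_0$ be a point of the domain and $E'$ a $2$-plane close to $E$. Suppose that $F_1''(x_0)$ and $F_2''(x_0)$ have independent restrictions to $E'$. Diagonalize them simultaneously. We get coordinates $s,t$ on $x_0+E'$, and two linear combinations $G_1,G_2$ of $F_1$, $F_2$ and affine functions of $x$, such that
\[
G_1=s^2+o(s^2+t^2),\qquad G_2=t^2+o(s^2+t^2).
\]
For small $\varepsilon$, the equations $G_1=G_2=\varepsilon^2$ and $x\in x_0+E'$ define a $2$-plane with four transversal intersections. This is impossible.

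The two Hessians are therefore dependent on an open set of $2$-planes. The condition is algebraic, so they are dependent on all $2$-planes. Using the planes through a fixed vector of $E$, we conclude that $F_2''=\lambda F_1''$ for a function $\lambda$.

Put $u_i=\partial_iF_1$ and $v_i=\partial_iF_2$ for $i=1,2$. Then $u_1,u_2,x_3,\dots,x_n$ are local coordinates of class $C^1$, and $dv_i=\lambda\,du_i$. So $v_i$, and with it $\lambda$, depends only on $u_i$. This holds for both $i$, so $\lambda$ is locally constant. Then $F_2-\lambda F_1$ is affine, contrary to local fullness.
\end{proof}

\subsection{Fullness of the curved parts}

We next show that a part of rank at least two cannot lie in a proper subspace. The essential case is that of codimension two.

\begin{lem}\label{flat}
Let $M$ be a submanifold of $\PP^{n+2}$ of order at most three, and $O$ a hyperplane. Suppose that $M_O$ contains a nonempty connected open set $U$ of order at most two, all of whose points have rank at least two. Then every point of $M$ outside $O$ has rank zero.
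\end{lem}

\begin{proof}
Suppose that the open set $Y$ of points of positive rank outside $O$ is not empty. For $q\in Y$ let $L_q$ be the $(n-1)$-plane $T_q\cap O$. Call a line of $O$ a \emph{secant} if it meets the hypersurface $U$ of $O$ transversally at two points. The secants form an open set.

\emph{Step 1. No secant meets $L_q$.} Let $\langle v,w\rangle$ be a secant with $v\in L_q$. Move $(v,w)$ slightly in $L_q\times O$. We can arrange that $H=\langle T_q,w\rangle$ is a hyperplane and, since $q$ has positive rank, that $\II_{q,H}$ does not vanish in the direction of the line $\langle q,v\rangle$.

Take affine coordinates $(x_1,\dots,x_n,y,z)$ centred at $q$, with $O$ at infinity and $T_q=\{y=z=0\}$, such that $v$ and $w$ are the directions of the $x_1$-axis and the $y$-axis. On $M$ we then have $\partial^2z/\partial x_1^2\ne0$ at $q$. For small $\varepsilon$ of suitable sign, the $2$-plane
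\[
x_2=\dots=x_n=0,\qquad z=\varepsilon
\]
meets $M$ transversally at two points near $q$. It cuts $O$ in the secant, which gives two more. This contradicts $\ord M\le3$.

\emph{Step 2. There is a quadric $Q\subset O$ of rank at least four containing every $L_q$.} Fix $q\in Y$. The points $p\in U$ with $p\notin L_q$ and $L_q\not\subset T_p$ are dense. Indeed, otherwise the projection of $O$ from $L_q$ to $\PP^1$ would be constant on an open part of $U$, and that part would have rank zero.

For such a $p$, the hyperplane $\Pi=\langle L_q,p\rangle$ of $O$ is transversal to $U$ at $p$. If the second fundamental form of $U\cap\Pi$ at $p$ were nonzero, $\Pi$ would contain a secant. But every line of $\Pi$ meets $L_q$. By Step 1, therefore, the second fundamental form of $U$ at $p$ vanishes on the hyperplane $T_p\cap\Pi$ of $T_p$. Having rank at least two, it is indefinite. By Proposition~\ref{quadric}, $U$ lies on a quadric $Q$ of rank at least four, which is independent of $q$. It also follows that $T_p\cap\Pi\subset Q$.

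In particular $Q$ contains the hyperplane $T_p\cap L_q$ of $L_q$. If $L_q\not\subset Q$, there are at most two such hyperplanes, so $T_p\cap L_q$ is a fixed $(n-2)$-plane for $p$ in some open set. These points $p$ span $O$. A plane lying in all their polar hyperplanes lies in the vertex of $Q$. This is impossible, as the vertex has dimension at most $n-3$.

\emph{Step 3.} Regard $f|_Y$ as a map to the affine space $\PP^{n+2}\setminus O=\R^{n+2}$, and let $B$ be the symmetric bilinear form on $\R^{n+2}$ defining $Q$. By Step 2 the partial derivatives of $f$ satisfy $B(f_i,f_j)=0$. Hence $B(f_{ij},f_l)$ is symmetric in $i,j$ and skew in $j,l$, and so vanishes. The radical of $B$ has dimension at most $n-2$, so an $n$-dimensional isotropic subspace is its own orthogonal. Thus all $f_{ij}$ are tangent to $M$, and the points of $Y$ have rank zero. This is a contradiction.
\end{proof}

\begin{prop}\label{full}
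Let $M$ be connected, full and of order $k+1$. Then the open set of points of rank at least two is locally full.
\end{prop}

\begin{proof}
Otherwise it contains a nonempty open set $U$ which is locally full in a proper subspace $O$. Write $\dim O=n+e$, where $e\ge1$. Take a boundary point $b$ of $M_O$, and let $O'$ and $c$ be as in Lemma~\ref{boundary}. By Proposition~\ref{mono},
\[
\ord U\le e+1,\qquad \ord M_{O'}\le e+c+1 .
\]
Project $M_{O'}$ inside $O'$ from $c-1$ of the points given by Lemma~\ref{boundary}. This maps $O$ isomorphically onto a hyperplane, and is an immersion on $U$ and near $b$. Next, by Lemmas~\ref{dense} and~\ref{good}, choose a good system $(p,q_1,\dots,q_{e-1})$ of $U$ in $O$ such that $\langle q_1,\dots,q_{e-1}\rangle$ misses $T_b$, and project from $q_1,\dots,q_{e-1}$.

By Lemma~\ref{proj} we obtain a submanifold of $\PP^{n+2}$ of order at most three, which contains connected neighbourhoods $U_1$ of $p$ and $N$ of $b$. The image $\bar O$ of $O$ is a hyperplane. It contains $U_1$, which has order at most two and, if small enough, consists of points of rank at least two. It also contains the new tangent space at $b$. By the choice of $O'$ it does not contain $N$.

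In this submanifold consider the nonempty open set $N'=\{x\in N: T_x\not\subset\bar O\}$. The points outside $\bar O$ are dense in $N'$, so by Lemma~\ref{flat} the Gauss map is locally constant on $N'$. By continuity of the Gauss map, each component of $N'$ is then closed in $N$. Hence $N'=N$, although $b\notin N'$.
\end{proof}

\subsection{Algebraicity}

We can now prove the local form of our result.

\begin{thm}\label{local}
Let $n,k\ge2$, and let $M$ be a connected full submanifold of $\PP^{n+k}$ of order $k+1$, having a point of rank at least two. Then there is an irreducible complex projective variety $X$ of dimension $n$ and degree $k+1$, defined over $\R$, such that $M$ is mapped into the smooth real points of $X$.
\end{thm}

\begin{proof}
Let $U$ be the set of points of rank at least two. By Proposition~\ref{full} it is locally full, and by Lemma~\ref{dense} its order is $k+1$. Consider the admissible systems $(p,q_1,\dots,q_k)$ in $U$ which become good when any one $q_i$ is omitted. By Lemmas~\ref{dense} and~\ref{good} they form an open dense set $\mathcal G\subset U^{k+1}$.

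For such a system let $\Lambda_i=\langle q_j : j\ne i\rangle$. The inner projection of $M$ from $\Lambda_i$ is a hypersurface of order at most two. Its second fundamental form at $p$ is indefinite by Lemma~\ref{indef}. By Proposition~\ref{quadric} it lies near $p$ on a quadric $\bar Q_i$. Let $Q_i$ be the cone over $\bar Q_i$ with vertex $\Lambda_i$. The tangent hyperplanes $\langle T_p,\Lambda_i\rangle$ of $Q_1,\dots,Q_k$ at $p$ are independent. Hence the complex variety $Q_1\cap\dots\cap Q_k$ is smooth of dimension $n$ at $p$. Let $X$ be its irreducible component through $p$. It is defined over $\R$, and a neighbourhood $U_0\subset U$ of $p$ is an open set of smooth real points of $X$. Every nonempty open subset of $U_0$ is Zariski dense in $X$. Consequently the quadrics $Q_i$ attached to \emph{any} system in $\mathcal G\cap U_0^{k+1}$ contain $X$.

We next compute $d=\deg X$. By the general position theorem \cite[Chapter III, \S1]{ACGH}, a general complex $k$-plane meets an irreducible nondegenerate variety of codimension $k$ and degree $d$ in $d$ points, any $k+1$ of which are independent. By transversality, the spans of the systems in $\mathcal G\cap U_0^{k+1}$ fill an open set of real $k$-planes. So one of them, $P$, is general in this sense. The projection from $\Lambda_1$ takes $P$ to a line, and takes the $d-k+1$ points of $P\cap X$ outside $\Lambda_1$ to distinct points of $\bar Q_1$. The line is transversal to $\bar Q_1$ at the image of $p$, so it does not lie on $\bar Q_1$. Thus $d-k+1\le2$. As $P$ contains $k+1$ points of $X$, we have $d=k+1$.

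Finally let $M_X$ be the interior of $f^{-1}(X)$, and let $b$ be a point of its closure. By Lemma~\ref{dense} there is a system in $\mathcal G\cap U_0^{k+1}$ such that $T_b,q_1,\dots,q_k$ span $\PP^{n+k}$. A small connected neighbourhood $N$ of $b$ projects from $\Lambda_i$ to a hypersurface of order at most two, and its open part $N\cap M_X$ is mapped into $\bar Q_i$. The second fundamental form of $\bar Q_i$ is indefinite at every smooth real point. So, by Proposition~\ref{quadric}, all of $N$ is mapped into the smooth part of $\bar Q_i$.

Thus $N$ lies in $Z=Q_1\cap\dots\cap Q_k$, and the tangent hyperplanes $\langle T_b,\Lambda_i\rangle$ of these quadrics at $f(b)$ are independent. Hence $Z$ is smooth of dimension $n$ at $f(b)$. Since $f(b)\in X\subset Z$, the varieties $X$ and $Z$ coincide near $f(b)$. It follows that $b\in M_X$ and that $X$ is smooth at $f(b)$. By connectedness $M_X=M$.
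\end{proof}

\subsection{Closed submanifolds}

Let $a_1,\dots,a_n$ be positive integers with sum $k+1$. Take rational normal curves of degrees $a_i$ in independent subspaces of $\PP^{n+k}$, all parametrized by $\PP^1$. The $(n-1)$-planes joining corresponding points sweep out the smooth \emph{rational normal scroll} $\Sigma(a_1,\dots,a_n)$. The \emph{Veronese surface} is the image of $\PP^2$ in $\PP^5$ under all quadratic forms.

These varieties have degree $k+1$. Conversely, the theorem of del Pezzo and Bertini \cite{EH} says that an irreducible nondegenerate complex variety of codimension $k\ge2$ and degree $k+1$ is a smooth rational normal scroll (possibly a curve), the Veronese surface, or a cone over one of these. In the last case its singular locus is the vertex.

\begin{thm}\label{main}
Let $n,k\ge2$, and let $f\colon M\to\PP^{n+k}$ be a full $C^2$ immersion of a closed connected $n$-manifold. Then $\ord M=k+1$ if and only if $f$ is an embedding onto a smooth rational normal scroll or onto the Veronese surface, up to a real projective transformation.
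\end{thm}

\begin{proof}
These varieties have order $k+1$ by B\'ezout's theorem and Proposition~\ref{mono}. Conversely, let $\ord M=k+1$. By Proposition~\ref{devel} there is a point of rank at least two. By Theorem~\ref{local}, $f$ is a covering onto a compact component of the set of smooth real points of a variety $X$ of degree $k+1$.

If $X$ were a cone, its vertex would be a real subspace. The line joining a point of $f(M)$ to a real point $v$ of the vertex would lie in $f(M)$ except for $v$, contrary to compactness. So $X$ is smooth.

It remains to identify the real structure. A real form of the projective plane with a real point is the standard one. If $X$ is a scroll, its fibration by $(n-1)$-planes is unique: for $n\ge3$ such a plane has only constant maps to a curve, and for $n=2$ a doubly ruled surface would be a quadric. So the base is a real curve of genus zero with a real point, that is, the real projective line. The direct image of $\mathcal O_X(1)$ is a real vector bundle on it, and splits over $\R$ into line bundles. In both cases $X$ is embedded by a complete linear system, so it is in standard form in real coordinates.

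In particular $X(\R)$ is connected. A covering of it with $m$ sheets has order $m(k+1)$, so $m=1$.
\end{proof}

\subsection{Examples}

The following examples show that the hypotheses are needed.

\begin{ex}[order $k+2$]\label{next}
Let $k\ge2$. Let $P_j$ be the space of homogeneous polynomials of degree $j$ in $\cos\theta,\sin\theta$, and let $e_j(\theta)$ be a basis of it. For an analytic function $\psi\notin P_{k-1}$ with $\psi(\theta+\pi)=(-1)^{k-1}\psi(\theta)$, the points
\[
[\,s\,e_1(\theta):t\,e_{k-1}(\theta):t\,\psi(\theta)\,]\in\PP^{k+2}
\]
form a full closed embedded surface $M_\psi$, which is a graph over $\Sigma(1,k-1)$. A $k$-plane gives two linear equations in $s,t$, whose determinant lies in $P_k+\psi P_1$. Distinct transversal intersections give distinct isolated zeros of this determinant modulo $\pi$.

For $\psi_0=\cos(k+1)\theta$ we have $P_k\oplus\psi_0P_1=P_{k+2}$. A nonzero element of this space has at most $k+2$ zeros modulo $\pi$, counted with multiplicity. By Rolle's theorem and the compactness of the unit sphere of $P_k\oplus P_1$, the bound persists for $\psi$ close to $\psi_0$ in the $C^{k+2}$ norm. Take $\psi=(1+\varepsilon e^{\cos2\theta})\psi_0$ with $\varepsilon\ne0$ small. Then $M_\psi$ is not algebraic, and its order is at most $k+2$. By Theorem~\ref{main} the order is exactly $k+2$.
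\end{ex}

\begin{ex}[cones]
By the same argument, a small analytic deformation $C$ of the rational normal curve in $\PP^{k+1}$ has order $k+1$. It need not be algebraic. The cone over $C$ with an $(n-2)$-plane as vertex is, away from the vertex, a connected full submanifold of $\PP^{n+k}$ of order $k+1$. All its points have rank one, so the hypothesis on the rank in Theorem~\ref{local} cannot be dropped.

For even $k$ the preimage of $C$ in the sphere is a single circle, and the whole cone is homeomorphic to $\PP^n$. So Theorem~\ref{main} fails for topological submanifolds, when the order is defined by almost all $k$-planes.
\end{ex}

\section{Closed submanifolds of Euclidean space}\label{s5}

In this section submanifolds are of class $C^\infty$ and lie in $\R^{n+k}\subset\PP^{n+k}$, with $k\ge1$. A point $p$ is \emph{elliptic} if some $\II_{p,H}$ is definite. This is an open condition.

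\subsection{Symbols and polynomial models}

For a finite-dimensional space $W$ of smooth functions on an $n$-manifold, let $\nu(W)$ be the supremum of the number of nondegenerate common zeros of $n$ elements of $W$. If $W$ consists of the affine functions restricted to $M$, then $\nu(W)=\ord M$.

For this $W$, let $W_p^j$ be the subspace of functions vanishing to order at least $j$ at $p$. In local coordinates, let $S^j$ be the space of their Taylor terms of degree $j$. The graded space of polynomials $S=\bigoplus S^j$ is the \emph{symbol}, or system of fundamental forms, of $M$ at $p$. It contains all affine functions, and $S^2$ is the system of second fundamental forms.

That the symbol at a general point is closed under differentiation is a theorem of \'E.~Cartan. See Se-ashi \cite{Se} and Doubrov--Machida--Morimoto \cite[Sections 2.3 and 4.8]{DMM} for this module structure, and Fu--Hwang \cite{FH} for the varieties defined by symbols. We include the short proof.

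\begin{lem}\label{symbol}
Let $M$ be locally full. At all points of a dense open set, the symbol has dimension $n+k+1$, is closed under partial differentiation, and satisfies $\nu(S)\le\ord M$.
\end{lem}

\begin{proof}
Work on a connected coordinate domain where $\dim W_p^j$ is constant for each $j\le n+k+2$; the union of such domains is dense. Let $h_p$ be a smooth section of the bundle $W^j$, with Taylor term $\sigma_p$ of degree $j$. Its derivative with respect to the coordinate $p_i$ lies in $W_p^{j-1}$, and has Taylor term $-\partial_i\sigma_p$. Hence $\partial_iS^j\subset S^{j-1}$.

We have $W^j=W^{j+1}$ for some $j$ with $1\le j\le n+k+1$. This bundle is then stable under differentiation, so it is a constant subspace of $W$. Its elements vanish on an open set, so it is zero. Thus $\dim S=\dim W=n+k+1$.

Let $g=\sum g_j\in S$, and choose $h_j\in W_p^j$ with Taylor term $g_j$. As $\varepsilon\to0$, the functions $\sum\varepsilon^{-j}h_j(p+\varepsilon x)$ converge to $g(x)$ in the $C^1$ norm on compact sets. Nondegenerate zeros persist, so $\nu(S)\le\nu(W)$.
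\end{proof}

A basis of $\bigoplus_{j\ge1}S^j$ defines a full polynomial embedding $\R^n\to\R^{n+k}$. We call it the \emph{model} of $M$ at $p$. Its order is $\nu(S)$, and its origin is elliptic if $p$ is.

\subsection{Monomial surfaces}

\begin{lem}\label{count}
Let $r\ge2$, $a_0\ge1$ and $a_1,\dots,a_r\ge0$. Let $S$ be spanned by the monomials $x^iy^j$ with $0\le j\le r$ and $0\le i\le a_j$. Then
\begin{align}
\nu(S)&\ge ra_0,\label{b1}\\
\nu(S)&\ge 2(a_0+a_2),\label{b2}\\
\nu(S)&\ge \textstyle\sum_{j=0}^{r-1}(a_j+a_{j+1}).\label{b3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{b1}, take a polynomial in $x$ with $a_0$ simple real roots and a polynomial in $y$ with $r$ simple real roots.

For \eqref{b2}, put $w=y^2$. The monomials $x^i$ $(i\le a_0)$ and $x^iw$ $(i\le a_2)$ embed the half-plane $w>0$ as a locally full surface of codimension $a_0+a_2-1$. By Lemma~\ref{dense}, two of their combinations have $a_0+a_2$ nondegenerate common zeros there. Each gives two values of $y$.

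For \eqref{b3} we follow \cite{St}. Choose strictly convex functions $\omega_j$ on $\{0,\dots,a_j\}$ such that all the slopes $\omega_j(i+1)-\omega_j(i)$ are distinct. Put $\omega(i,j)=\omega_j(i)+Kj^2$ with $K$ large. Choose pairwise independent vectors $c_{ij}\in\R^2$, and consider the pair of equations
\begin{equation}\label{viro}
\sum c_{ij}\,t^{\omega(i,j)}x^iy^j=0,\qquad t>0 .
\end{equation}

Take two consecutive exponents $(i,j)$, $(i+1,j)$ of one row, with slope $\alpha$, and an adjacent row $j'=j\pm1$. There is a unique $i'$ minimizing $\omega_{j'}(i')-\alpha i'$. The three exponents form a triangle, and the number of triangles so obtained is the right-hand side of \eqref{b3}. Let $L$ be the affine function which agrees with $\omega$ at the three vertices. Write $(\alpha,\beta)$ for its gradient and $\delta$ for its constant term. At all other exponents of the rows $j$ and $j'$ we have $\omega>L$. On any other row $j''$,
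\[
\omega-L=K(j''-j)(j''-j')+O(1)>0 .
\]

Substitute $x=t^{-\alpha}\xi$, $y=t^{-\beta}\eta$ in \eqref{viro}, divide by $t^\delta$, and let $t\to0$. Only the three vertices survive. For $\xi\eta\ne0$ the limit system is equivalent to
\[
c_{ij}+c_{i+1,j}\,\xi+c_{i'j'}\,\xi^{i'-i}\eta^{\pm1}=0 ,
\]
which has a nondegenerate real solution with $\xi\eta\ne0$. So for small $t$ the system \eqref{viro} has a nondegenerate solution with $|x|$ and $|y|$ of the exact sizes $t^{-\alpha}$ and $t^{-\beta}$. The pair $(\alpha,\beta)$ determines the triangle, as the set of exponents where $\omega(i,j)-\alpha i-\beta j$ is least. Hence different triangles give different solutions.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{elliptic}
Let $M$ be a locally full submanifold of dimension $n\ge2$ and codimension $k$, having an elliptic point. Then $3\ord M\ge4k-1$.
\end{prop}

\begin{proof}
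We may assume that $d=\ord M$ is finite. Let $S$ be the symbol at an elliptic point where Lemma~\ref{symbol} applies.

We first reduce to $n=2$. The complex Zariski closure of the model is irreducible and nondegenerate. By Bertini's theorem, its section by a general $(k+2)$-plane is an irreducible surface spanning that plane. The real $(k+2)$-planes meeting the model transversally at an elliptic point form a nonempty open set, so one of them is general. Near that point the real section is a smooth surface, every open part of which is Zariski dense in the complex section. It is therefore locally full of codimension $k$. It has an elliptic point, and its order is at most $\nu(S)\le d$. So it is enough to treat surfaces.

Let now $n=2$. Suppose first that $\dim S^2=1$. A nonzero cubic with proportional partial derivatives is a multiple of the cube of a linear form, and its derivatives are not definite. Hence $S^3=0$ and $k=1$, and $d\ge2$ suffices.

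In the other cases choose linear coordinates $x,y$, substitute $\varepsilon y$ for $y$, and let $\varepsilon\to0$. The space $S$ tends to a space $S_0$ spanned by monomials: from each form in $S^j$ we keep the monomial with the lowest power of $y$. As a limit, $S_0$ has dimension $k+3$, is closed under differentiation, and satisfies $\nu(S_0)\le\nu(S)\le d$. So it is spanned by rows of monomials $x^iy^j$, $0\le i\le a_j$, $0\le j\le r$, and
\begin{equation}\label{sum}
a_0+\dots+a_r=k-r+2 .
\end{equation}

If $\dim S^2=2$, we can choose the coordinates so that $S^2$ is spanned by $x^2$ and $y^2$, since it contains a definite form. Then $a_0\ge2$, $r\ge2$ and $a_1=\dots=a_r=0$. By \eqref{b1} and \eqref{sum},
\[
d\ge ra_0\ge2(a_0+r-2)=2k .
\]

If $\dim S^2=3$, then $r\ge2$. Choose the coordinates so that $y=0$ is not a zero of the Wronskian of any nonzero $S^j$. The monomials of degree $j$ in $S_0$ are then the $x^{j-i}y^i$ with $i<\dim S^j$. Hence $a_0>a_1>\dots>a_r$. By \eqref{b3} and \eqref{sum},
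\begin{equation}\label{b4}
d\ge2(k-r+2)-a_0-a_r .
\end{equation}
We distinguish three cases.

For $r=2$, twice \eqref{b4} added to \eqref{b2} gives $3d\ge4k$.

For $r=3$, the same sum gives $3d\ge4k-4+2(a_2-a_3)\ge4k-2$. If $3d=4k-2$, then
\[
d=a_0+2a_1+2a_2+a_3=2a_0+2a_2 .
\]
This implies $a_0\ge2a_1>2a_2$, and so $3a_0>d$, contrary to \eqref{b1}. Hence $3d\ge4k-1$.

For $r\ge4$ we have $a_0\ge a_r+4$. Twice \eqref{b4} added to \eqref{b1} gives
\[
3d\ge4k+(r-2)(a_0-4)-2a_r\ge4k .\qedhere
\]
\end{proof}

Equality holds for the embedding of the plane by all cubics, where $k=7$ and the order is $9$. For the monomial surface of a convex lattice polygon with an interior lattice point, the bound has the same form as Scott's inequality \cite{Sc}.

\begin{thm}\label{euclid}
A closed locally full $C^\infty$ submanifold of dimension $n\ge2$ in $\R^{n+k}$ has order at least $2\lceil2k/3\rceil$. For $n=2$ and every $k\ge1$, equality holds for some connected embedded analytic surface.
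\end{thm}

\begin{proof}
A point farthest from the origin is elliptic, so the order $d$ satisfies $3d\ge4k-1$. A closed submanifold of Euclidean space has zero intersection number modulo $2$ with every $k$-plane. Hence $d$ is even if it is finite. Therefore $3d\ge4k$, that is, $d/2\ge\lceil2k/3\rceil$. Surfaces attaining the bound are constructed below.
\end{proof}

\subsection{Examples}

For $k=1,2,3$ the bound is $2,4,4$. It is attained by the round sphere, the product of two circles, and the Veronese surface. For $k\ge4$ we start from a smooth real scroll $\Sigma=\Sigma(a,b)\subset\PP^{m+1}$ of degree $m=a+b\ge2$.

\begin{ex}[$k=3m$ and $k=3m-1$]
The quadratic forms restrict on $\Sigma$ to a space of dimension
\[
(2a+1)+(a+b+1)+(2b+1)=3m+3 .
\]
Dividing them by a positive definite form, we obtain a full embedding of $\Sigma$ in $\R^{3m+2}$. By B\'ezout's theorem its order is at most $4m$. A general linear projection to $\R^{3m+1}$ is again a full embedding, and does not increase the order. For both values of $k$ we have $2\lceil2k/3\rceil=4m$.
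\end{ex}

\begin{ex}[$k=3m-2$]
Take a pair of conjugate non-real points on a smooth real hyperplane section of $\Sigma$. This section is a rational normal curve, so the real line $l$ joining the two points meets the complex scroll nowhere else. Consider the real quadratic forms vanishing at the two points. They restrict on $\Sigma$ to a space of dimension $3m+1$.

Among these forms are all the multiples of the linear equations of $l$, so they embed $\Sigma$. Among them is also a positive definite form: extend a positive form on $l$ vanishing at the two points, and add a large multiple of the sum of the squares of the equations of $l$. We thus get a full embedding in $\R^{3m}$.

The base locus on the complex scroll is finite. So two general members have at most $4m$ common zeros on it, and two of these are not real. The order is therefore at most $4m-2=2\lceil2k/3\rceil$. This completes the proof of Theorem~\ref{euclid}.
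\end{ex}

\begin{thebibliography}{99}

\bibitem{ACGH} Arbarello E., Cornalba M., Griffiths P.A., Harris J., Geometry of algebraic curves, Vol.~I, Springer, New York, 1985.

\bibitem{Bi} Bisztriczky T., Hypersurfaces of order two, \emph{Trans. Amer. Math. Soc.} \textbf{220} (1976), 205--233.

\bibitem{CM} Chaperon M., Meyer D., On a theorem of Ren\'e Thom in g\'eom\'etrie finie, \emph{Enseign. Math.} (2) \textbf{55} (2009), 329--357.

\bibitem{De} Derry D., On closed differentiable curves of order $n$ in $n$-space, \emph{Pacific J. Math.} \textbf{5} (1955), 675--686.

\bibitem{DMM} Doubrov B., Machida Y., Morimoto T., Extrinsic geometry and linear differential equations, \emph{SIGMA} \textbf{17} (2021), 061, arXiv:1904.05687.

\bibitem{EH} Eisenbud D., Harris J., On varieties of minimal degree (a centennial account), in Algebraic Geometry, Bowdoin 1985, \emph{Proc. Sympos. Pure Math.}, Vol.~46, Part~1, Amer. Math. Soc., Providence, RI, 1987, 3--13.

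\bibitem{Fe} Ferus D., Totally geodesic foliations, \emph{Math. Ann.} \textbf{188} (1970), 313--316.

\bibitem{FH} Fu B., Hwang J.-M., Euler-symmetric projective varieties, \emph{Algebr. Geom.} \textbf{7} (2020), 377--389.

\bibitem{HN} Hartman P., Nirenberg L., On spherical image maps whose Jacobians do not change sign, \emph{Amer. J. Math.} \textbf{81} (1959), 901--920.

\bibitem{HK} Haupt O., K\"unneth H., Geometrische Ordnungen, \emph{Grundlehren Math. Wiss.}, Vol.~133, Springer, Berlin, 1967.

\bibitem{Ku} Kuiper N.H., On convex maps, \emph{Nieuw Arch. Wisk.} (3) \textbf{10} (1962), 147--164.

\bibitem{LP} Little J.A., Pohl W.F., On tight immersions of maximal codimension, \emph{Invent. Math.} \textbf{13} (1971), 179--204.

\bibitem{Ma} Marchaud A., Les surfaces du second ordre en g\'eom\'etrie finie, \emph{J. Math. Pures Appl.} \textbf{15} (1936), 293--300.

\bibitem{Po} Pohl W.F., A theorem of g\'eom\'etrie finie, \emph{J. Differential Geom.} \textbf{10} (1975), 435--466.

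\bibitem{Sc} Scott P.R., On convex lattice polygons, \emph{Bull. Austral. Math. Soc.} \textbf{15} (1976), 395--399.

\bibitem{Se} Se-ashi Y., On differential invariants of integrable finite type linear differential equations, \emph{Hokkaido Math. J.} \textbf{17} (1988), 151--195.

\bibitem{St} Sturmfels B., On the number of real roots of a sparse polynomial system, in Hamiltonian and Gradient Flows, Algorithms and Control, \emph{Fields Inst. Commun.}, Vol.~3, Amer. Math. Soc., Providence, RI, 1994, 137--143.

\bibitem{Th} Thom R., Sur les vari\'et\'es d'ordre fini, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, Tokyo, 1969, 397--401.

\end{thebibliography}
\end{document}
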